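\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Probability of collapse for cosmic strings\\ with arbitrarily many harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability of collapse to a black hole is known analytically for the
two-parameter Turok-strings. We determine it, for small $G\mu$, for the
complete families of odd-harmonic strings with their rotation-invariant
measure. If the highest harmonics of the two movers are $N$ and $M$, it is
proportional to $(G\mu)^q$ with $q=\min_j\,[\,j-1+(N+M)/j\,]$, times a
logarithm when $(N+M)/2$ is a triangular number larger than one. The exponent
thus grows only as $2\sqrt{N+M}$. The prefactor is obtained as a
finite-dimensional integral in general, and in closed form for $N+M=4$ and $6$.
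\end{abstract}

Polnarev and Zembowicz \cite{pol} asked what fraction $f$ of the Turok-strings
\cite{turok} contract inside their Schwarzschild radius, and Hansen,
Christensen and Larsen \cite{comment,hcl} later corrected their answer. These
strings are special cases of the flat-space solution
\begin{equation}
{\bf X}(\tau,\sigma)=\frac A2\,[\,{\bf a}(\sigma-\tau)+{\bf b}(\sigma+\tau)\,],
\qquad |{\bf a}'|=|{\bf b}'|=1 ,
\end{equation}
where the movers ${\bf a}$, ${\bf b}$ have period $2\pi$ and contain only odd
harmonics. Any such string is symmetric under ${\bf X}\to-{\bf X}$, so the
smallest enclosing sphere has radius $R(\tau)=\max_\sigma|{\bf X}|$. With
$R=\min_\tau R(\tau)$, the hoop criterion used in these papers is
\begin{equation}
R\le \ep A,\qquad \ep\equiv4\pi G\mu .
\label{hoop}
\end{equation}
The fraction $f$ determines the abundance of the resulting black holes
\cite{james}. The following is known about it:
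\begin{itemize}
\item For the Turok-strings, with measure $d\alpha\,d\beta$ on their two
parameters \cite{comment,hcl},
\begin{equation}
f\approx2\cdot10^3\,(G\mu)^{5/2}.
\label{old}
\end{equation}
\item For more complicated loops there is Hawking's heuristic count
\cite{hawking}, whose exponent grows linearly with the number of segments, and
the numerical fit $f\approx10^{4.9}(G\mu)^{4.1}$ of Caldwell and Casper
\cite{cc}.
\end{itemize}
The extension of (\ref{old}) to multi-parameter families was posed as a problem
in \cite{hcl}. We know of no later solution, and we give one here for any
number of odd harmonics.

The general odd-harmonic mover with highest harmonic $N=2m+1$ is \cite{bd,sk}
\begin{equation}
{\bf a}'(u)=O_0\,R_z(2u)\,O_1\cdots R_z(2u)\,O_m\,R_z(u)\,\hat{\bf x},
\label{mover}
\end{equation}
where $R_z$ is a rotation about the $z$-axis and the $O_j$ are constant
rotations. Let ${\bf b}'$ have the same form with highest harmonic $M$. These
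$N/M$ strings have $N+M-1$ essential parameters, and are still in use as models
of loops \cite{paz,auclair}. We take all the constant rotations to be
independent and Haar distributed. The Turok-strings are the $3/1$ strings whose
constant rotations are all about the $x$-axis. Their parameters $\alpha,\beta$
are squared sines or cosines of half rotation angles, which Haar measure makes
uniform on $[0,1]$. Our measure therefore extends the one behind (\ref{old}).

Two explicit cases, derived below, show what changes. The sign $\simeq$ means
that the ratio of the two sides tends to one as $G\mu\to0$.

\medskip\noindent{\bf A}. The full $3/1$ family is the three-parameter family of
Chen, DiCarlo and Hotes \cite{cdh}. For it,
\begin{equation}
f\simeq16\pi^2(3\pi^2-16)\,(G\mu)^3\approx2.1\cdot10^3\,(G\mu)^3 .
\label{A}
\end{equation}
The exponent $5/2$ is thus a consequence of freezing one azimuthal angle.

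\medskip\noindent{\bf B}. For the five-parameter $3/3$ family of DeLaney, Engle
and Scheick \cite{des}, and also for the $5/1$ family,
\begin{equation}
f\simeq\frac{1024\,\pi^3}{3}\,(G\mu)^4\,\ln\frac1{G\mu}.
\label{B}
\end{equation}
For $N=M$ one might argue that the $N+2$ parameters of the two movers must
match, up to a time shift, which would give the exponent $N+1$. This misses the
logarithm in (\ref{B}), and we shall see that it gives the wrong exponent for
every $N\ge5$.

\medskip
To state the general result, put $n=(N+M)/2\ge2$. Let $k$ be the smallest
integer with $k(k+1)\ge2n$, and $l$ the smallest with $l(l+1)>2n$. Then
\begin{equation}
q\equiv k-1+\frac{2n}{k}=\min_{j=1,2,\dots}\Big(j-1+\frac{2n}j\Big).
\label{q}
\end{equation}
The prefactor has two ingredients. For $x\in\C^n$ form the product of $n$
alternating factors
\begin{equation}
h_x(z)=U(x_1z)\,L(x_2z)\,U(x_3z)\cdots,\qquad
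U(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\quad L(y)=U(y)^T .
\label{hx}
\end{equation}
For any $2\times2$ matrix let $D[h]=h_{11}+h_{12}-h_{21}-h_{22}$, and write
$D[h_x]=\sum_{j=1}^nd_jz^j$. The first ingredient is
\begin{equation}
J_n=\int\delta^2(d_1)\cdots\delta^2(d_{l-1})\,\delta^2(d_l-1)\,d^{2n}x .
\label{J}
\end{equation}
This means the density at $(0,\dots,0,1)$ of the image of Lebesgue measure
under $x\mapsto(d_1,\dots,d_l)$. For $d_0$ real and $d=(d_1,\dots,d_n)$, define
a norm by
\begin{equation}
\begin{gathered}
\|(d_0,d)\|^2=\max_u\Big\{\Big|\int g_3\,e^{iu}du\Big|^2+\Big(\int g_2\,du\Big)^2\Big\},\\
g_2={\rm Re}\sum_{j\ \rm odd}d_je^{iju},\qquad
g_3=d_0+{\rm Im}\sum_{j\ge2\ \rm even}d_je^{iju},
\end{gathered}
\label{norm}
\end{equation}
where the integrals are primitives with zero mean. The second ingredient is the
convex body $B_k\subset\C^k$ of all $(d_1,\dots,d_k)$ such that
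$\|(d_0,d_1,\dots,d_k,0,\dots,0)\|\le1$ for some $d_0$.

\medskip\noindent{\bf Theorem}. {\em The constant $J_n$ is finite and positive,
and the $N/M$ families fall into two classes.}

\medskip\noindent{\bf I}. {\em If $n$ is not a triangular number, so that
$l=k$, then}
\begin{equation}
f\simeq\frac{J_n}{\pi^n}\;\ep^{\,q}\int_{B_k}|d_k|^{\,2n/k-k-1}\,d^2d_1\cdots d^2d_k .
\label{I}
\end{equation}

\noindent{\bf II}. {\em If $n=k(k+1)/2$, so that $l=k+1$ and $q=2k$, then}
\begin{equation}
f\simeq\frac{2J_n\,{\rm vol}(B_k)}{k\,\pi^{n-1}}\;\ep^{\,2k}\,\ln\frac1\ep .
\label{II}
\end{equation}
{\em In both classes, conditionally on collapse, both movers tend to circles in
probability as $\ep\to0$.}

\medskip
Thus $N$ and $M$ enter only through their sum. The first exponents are as
follows, with a star marking a logarithm:
\[
\begin{array}{c|ccccccccc}
N+M&4&6&8&10&12&14&16&18&20\\ \hline
q&3&4^*&14/3&16/3&6^*&13/2&7&15/2&8^*
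\end{array}
\]

We now prove the theorem in seven steps, setting $A=1$. The first three replace
the string by the matrix (\ref{hx}), the next two estimate the probability that
$D[h_x]$ is small, and the last two return to the size of the string. We use
several standard tools: the lattice factorization of lossless filters
\cite{vaid}, Birkhoff factorization and root subgroup coordinates for loops in
$SU(2)$ \cite{ps,pickrell}, dressing flows \cite{sw}, and ladder synthesis
\cite{darl}.

\medskip\noindent{\bf 1}. {\em The two movers combine into one product.}
Let $z=e^{iu}$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let
$T(u)=\exp(-iu\sigma_3/2)$. For Haar distributed $w\in SU(2)$, the matrices
$W^\pm=T(\mp u)\,w\,T(\pm u)$ can be written
\[
W^+=\begin{pmatrix}c&sz\\-\bar s/z&\bar c\end{pmatrix},\qquad
W^-=\begin{pmatrix}c&-\bar s/z\\ sz&\bar c\end{pmatrix},
\]
with $s$ uniform in the unit disc. Conjugation by $i\sigma_1$ reverses the
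argument of $T$ and can be absorbed in Haar matrices. Hence, for either choice
of sign, (\ref{mover}) has the same law as the vector defined by
\begin{equation}
{\bf a}'\cdot\boldsymbol\sigma=P\sigma_1P^{-1},\qquad
P=w\,T(\pm u)\,W^\mp W^\pm\cdots ,
\label{P}
\end{equation}
with $m$ independent factors $W$. Represent $-{\bf b}'$, which has the same law
as ${\bf b}'$, by a matrix $Q$ in the same way. For a suitable choice of the
sign,
\begin{equation}
g\equiv P^{-1}Q=W_1^+W_2^-W_3^+\cdots
\label{g}
\end{equation}
is a product of $n$ independent alternating factors. Write
$g=g_0+i(g_1\sigma_1+g_2\sigma_2+g_3\sigma_3)$. Then $g_0,g_3$ contain only even
harmonics, $g_1,g_2$ contain only odd ones, and
\begin{equation}
D[g]=2(g_2+ig_3),\qquad |{\bf a}'(u)+{\bf b}'(u)|=|D[g]| .
\label{Dg}
\end{equation}
If $D[g]\equiv0$, the Laurent polynomial $g_0+ig_1$ has modulus one on the
circle and so is a monomial. The parities then force $g=\pm1$. By compactness,
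small $D[g]$ implies that $g$ is close to $\pm1$. The law of $g$ is even, so it
is enough to study $g$ near $1$.

\medskip\noindent{\bf 2}. {\em The law of $g$.}
The first row of $g$ consists of an even and an odd Laurent polynomial, with
powers from $z^{1-n}$ to $z^n$. The second row is
$(-\bar g_{12},\bar g_{11})$. On the vector space of all matrices of this shape,
we claim that the law of $g$ is proportional to
\begin{equation}
\delta(\det g-1)\,dg .
\label{leray}
\end{equation}
There is one delta function for each of the $2n-1$ real Fourier coefficients of
$\det g$. Here and below, such measures are taken on the set where the
constraints are independent.

Multiplying the two entries by suitable powers of $z$ turns the first row into
a $\C^2$-valued polynomial $v$ of degree $n-1$ in $\omega=z^2$, with
$|v|^2=\det g$. By (\ref{g}), $v$ has the law of a uniform unit vector times
$\prod_{j=1}^{n-1}[\Pi_j+\omega(1-\Pi_j)]$, where the $\Pi_j$ are independent
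uniform projectors of rank one.

For $v=v_0+\dots+v_p\omega^p$, the highest constraint in $|v|^2=1$ is
$\langle v_0,v_p\rangle=0$. Write $v_0=\xi e$ and $v_p=\eta e^\perp$, and let
$\Pi$ project on the unit vector $e$. The factor $|\xi|^2$ in $d^4v_0$ cancels
the factor $|\xi|^{-2}$ from the delta function, so
\[
\delta^2(\langle v_0,v_p\rangle)\,d^4v_0\,d^4v_p\ \propto\ d\Pi\,d^2\xi\,d^2\eta .
\]
For fixed $\Pi$, the map $v\mapsto v[\Pi+\omega^{-1}(1-\Pi)]$ is a linear
isometry onto the polynomials of degree at most $p-1$, and it preserves $|v|^2$.
Induction on $p$ gives (\ref{leray}). The sets omitted, where some $v_0$
vanishes, have lower dimension.

\medskip\noindent{\bf 3}. {\em Holomorphic coordinates.}
A Laurent matrix near $1$ has a unique Birkhoff factorization $g=h\,g_-$ with
factors near $1$, depending analytically on $g$ \cite{ps}. Here $h$ is a power
series in $z$ with $h(0)=1$, and $g_-$ is a power series in $1/z$. By
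uniqueness, both have even diagonal and odd off-diagonal entries. Since
$h=g\,g_-^{-1}$, the first row of $h$ has degree at most $n$ and the second has
degree at most $n-1$. Call the affine space of such polynomial matrices
$\mathcal H\cong\C^{2n-1}$.

Put $\lambda=\det g_-(\infty)$ and $\theta=\arg\,(g_-(\infty))_{11}$. Uniqueness
of the scalar factorization gives $\det g=\lambda|\det h|^2$ with $\lambda>0$.
Linearizing at $g=1$ shows that $(h,\lambda,\theta)$ are local coordinates on the
vector space of step 2. Hence near $g=1$ the law (\ref{leray}) is
\begin{equation}
\Psi(h,\theta)\,d\theta\,d\nu(h),\qquad d\nu=\delta(\det h-1)\,dh ,
\label{law}
\end{equation}
with $\Psi$ smooth and positive. The measure $\nu$ lives on
$\X=\{h\in\mathcal H:\det h=1\}$.

This measure is the image of $d^{2n}x$ under (\ref{hx}). Indeed, let $\kappa$ be
the coefficient of $z^{n-1}$ in the second row, and write the coefficient of
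$z^n$ in the first row as $x_1\kappa$. This substitution gives a Jacobian
$|\kappa|^2$. Now subtract $x_1z$ times the second row from the first. The
highest constraint becomes $\kappa$ times the new coefficient of $z^{n-1}$ in
the first row. Integrating it out gives $|\kappa|^{-2}$, and leaves the same
problem for $n-1$ with the rows exchanged.

In general, Euclid's algorithm writes every $h\in\X$ as an alternating product
of $U$'s and $L$'s whose arguments are odd polynomials, of total degree at most
$n$. Therefore the complement of the Zariski-open set
\[
\X^0=\{h_x:\ x_1\cdots x_n\ne0\}
\]
has dimension less than $n$, and is $\nu$-null.

Next we relate $x$ to the factors in (\ref{g}). Moving the phases of the $c_j$
to the right, we may take $c_j>0$ and append a factor
${\rm diag}(e^{i\vartheta},e^{-i\vartheta})$ with $\vartheta$ uniform. For
almost every $g$ the parameters $(s,\vartheta)$ are unique: $s_1/c_1$ is the
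ratio of the leading coefficients of the two rows, and so on.

Each $W_j$ equals $U(s_jz/c_j)$ or $L(s_jz/c_j)$ times a series in $1/z$. For
small $y$ and a series $g_-$ near $1$, one has $g_-U(yz)=U(y'z)g_-'$ for another
such series $g_-'$, with $y'$ fixed by cancelling the single positive power of
$z$. The same holds for $L$. It follows that $(s,\vartheta)\mapsto(x,\theta)$ is
a local diffeomorphism at $0$ whose derivative there is the identity.
Consequently
\begin{equation}
\Psi(1,0)=\frac1{2\pi^{n+1}},
\label{psi}
\end{equation}
and small $x$ implies small $s$ almost surely.

Finally, $D[g]\equiv0$ means that $g$ commutes with $\sigma_1$. Then so do $h$
and $g_-$, which gives $\theta=0$ and $D[h]\equiv0$. Both sets of conditions
define submanifolds of real codimension $2n+1$, so these coincide near $1$. The
coefficients of $g_2,g_3$, written as in (\ref{norm}), are therefore obtained
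from $(\theta,d(h))$ by a matrix depending smoothly on $g$. Linearization shows
that this matrix is the identity at $g=1$.

\medskip\noindent{\bf 4}. {\em Local structure of $\nu$.}
The scaling $h(z)\to h(tz)$ multiplies $x$ by $t$, $d_j$ by $t^j$, and $\nu$ by
$|t|^{2n}$. By (\ref{law}) the measure $\nu$ is finite near $1$, and so it is
finite on every compact set. We measure the size of $h$ by
\[
r(h)=\max_j|d_j|^{1/j}.
\]
If $E$ is the sum of the four entries of $h\in\X$, then
\begin{equation}
E(z)E(-z)=4+D(z)D(-z),\qquad E(0)=2 .
\label{ED}
\end{equation}
A bound on $D$ thus bounds the reciprocal roots of $E$, and $E,D$ determine $h$.
Hence $\{r\le1\}$ is compact, and $r=0$ only at $h=1$.

\medskip\noindent{\bf Lemma}. {\em Let $h_*\in\X$ have
$D[h_*]=d_pz^p+O(z^{p+1})$ with $d_p\neq0$. Near $h_*$ there are holomorphic
coordinates $(d_1,\dots,d_p,y)$ in which $\X$ is the product of an open subset
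of $\C^p$ and a variety. In them, $\nu$ is a smooth positive multiple of
$d^2d_1\cdots d^2d_p\,d\nu_*(y)$, with $\nu_*$ finite.}

\medskip
To prove this, for $0\le j<p$ let $\mathcal D_jh=z^{1-j}\partial_zh$ if $j$ is
even, and $\mathcal D_jh=z^{-j}\sigma_1h$ if $j$ is odd. Expanding $h^{-1}$
about $z=0$, define
\[
V_j(h)=h\,[h^{-1}\mathcal D_jh]_{>0}=\mathcal D_jh-h\,[h^{-1}\mathcal D_jh]_{\le0},
\]
where the subscripts select powers of $z$. The first form contains only positive
powers, and the second respects the degree bounds. So $V_j$ is a polynomial
vector field on $\mathcal H$.

Along $V_j$, the derivative of $\ln\det h$ is
$[z^{1-j}\partial_z\ln\det h]_{>0}$ for even $j$, and zero for odd $j$. The flow
of $V_j$ thus induces a flow of the polynomial $\det h$ which fixes $1$. It
therefore preserves $\X$ and multiplies $\nu$ by a smooth positive Jacobian.

The matrix $h_*$ commutes with $\sigma_1$ up to $O(z^p)$. For odd $j$ this gives
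$V_j=z^{-j}[\sigma_1,h_*]$ at $h_*$, so that $V_jD=-2z^{-j}D$. For even $j$, the
matrix $[h_*^{-1}\mathcal D_jh_*]_{\le0}$ commutes with $\sigma_1$ and is
$O(z^{1-j})$, so that $V_jD=p\,d_pz^{p-j}+O(z^{p-j+1})$. The derivatives of
$d_1,\dots,d_p$ along $V_{p-1},\dots,V_0$ therefore form an invertible
triangular matrix.

Now apply the $p$ flows, for small complex times, to the points $y$ of the
affine subspace through $h_*$ on which $d_1,\dots,d_p$ are constant. This gives
coordinates in which $\X$ is a product and $d\nu_*=\delta(\det y-1)\,dy$.
Replacing the $p$ times by $d_1,\dots,d_p$ proves the lemma.

\medskip\noindent{\bf 5}. {\em The measure of small $d$.}
For $\rho\le1$ we have
\begin{equation}
\nu\{\rho\le r\le2\rho,\ |d_j|\le\ep\ \text{for all } j\}
\le C\rho^{2n}\prod_{j=1}^n\min(1,\ep/\rho^j)^2 .
\label{shell}
\end{equation}
To see this, rescale to the compact shell $1\le r\le2$, where the conditions
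become $|d_j|\le\ep/\rho^j$. Cover the shell by finitely many neighbourhoods
from the lemma. On each of them $|d_p|\ge c>0$. If $\ep/\rho^p<c$, the
neighbourhood contributes nothing. Otherwise $\ep/\rho^j\ge c$ for all $j\ge p$,
and the bounded density of $d_1,\dots,d_p$ gives (\ref{shell}).

The set in (\ref{shell}) is empty for $\rho>\ep^{1/n}$. For
$\ep^{1/j}\le\rho\le\ep^{1/(j+1)}$ the bound equals
\[
C\,\ep^{2j}\rho^{\,2n-j(j+1)},
\]
and the case $j=0$ covers $\rho\le\ep$. In class I this has a single maximum,
of order $\ep^q$, at $\rho=\ep^{1/k}$. In class II it is of order $\ep^q$
throughout $\ep^{1/k}\le\rho\le\ep^{1/(k+1)}$. In both classes it decreases
geometrically over the dyadic shells on either side. Up to relative errors that
vanish when first $\ep\to0$ and then $K\to\infty$, we may therefore restrict $r$
to
\begin{equation}
\text{I:}\quad \ep^{1/k}/K\le r\le K\ep^{1/k},\qquad\quad
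\text{II:}\quad K\ep^{1/k}\le r\le\ep^{1/(k+1)}/K .
\label{window}
\end{equation}

Let $Z=\{h\in\X:d_1=\dots=d_{l-1}=0\}$. By the lemma,
$\nu_Z=\delta^2(d_1)\cdots\delta^2(d_{l-1})\,\nu$ is a locally finite measure on
$Z\setminus\{1\}$, and it gives no weight to $d_l=0$.

The lemma also shows that a shell $r\sim\rho\ge1$, with a continuous cutoff,
contributes a continuous function to the density of $(d_1,\dots,d_l)$ near
$(0,\dots,0,1)$. Rescaling as above bounds this function by
$C\rho^{2n-l(l+1)}$, which is summable over dyadic $\rho$. So the density in
(\ref{J}) is continuous and $J_n$ is finite. By scaling, the image of $\nu_Z$
under $d_l$ is
\begin{equation}
J_n\,|d_l|^{\,2n/l-l-1}\,d^2d_l .
\label{image}
\end{equation}

Let $\phi$ be continuous with compact support in $\C^n$. In class I, rescale by
$\rho=\ep^{1/k}$:
\[
\int\phi(d/\ep)\,d\nu=\rho^{2n}\int
\phi\big(\rho^{1-k}d_1,\dots,\rho^{-1}d_{k-1},\,d_k,\,\rho\,d_{k+1},\dots\big)\,d\nu .
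\]
The range (\ref{window}) has become a fixed compact shell, on which the
integrand concentrates on $Z$. The first $k-1$ variables supply a factor
$\rho^{k(k-1)}$, and the arguments beyond the $k$-th tend to zero. The lemma and
(\ref{image}) give
\begin{equation}
\ep^{-q}\int\phi(d/\ep)\,d\nu\ \longrightarrow\
J_n\int\phi(d_1,\dots,d_k,0)\,|d_k|^{\,2n/k-k-1}\,d^{2k}d .
\label{limI}
\end{equation}

In class II, rescale each shell of (\ref{window}) by its own $\rho$. The first
$k$ variables are then forced to zero, and the remaining arguments of $\phi$
tend to zero, uniformly over the shells as $K\to\infty$. Each shell contributes
$\ep^{2k}\int\phi(d_1,\dots,d_k,0)\,d^{2k}d$ times its $\nu_Z$-measure. In this
class $\nu_Z$ is scale invariant, and by (\ref{image}) its mass per unit of
$\ln r$ is $2\pi(k+1)J_n$. The range of $\ln r$ has length
$\ln(1/\ep)/k(k+1)+O(\ln K)$. Hence
\begin{equation}
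\frac{1}{\ep^{2k}\ln(1/\ep)}\int\phi(d/\ep)\,d\nu\ \longrightarrow\
\frac{2\pi J_n}{k}\int\phi(d_1,\dots,d_k,0)\,d^{2k}d .
\label{limII}
\end{equation}

\medskip\noindent{\bf 6}. {\em The dominant strings are nearly circular.}
We show that $J_n>0$, and that $x$ is small outside an arbitrarily small
fraction of the measure in (\ref{limI}) and (\ref{limII}). The second statement
holds whenever $\nu_Z$ is carried by $\X^0$. For then the rescaled $h$ may be
confined to a compact subset of $\X^0$, and undoing the scaling gives
$x=O(\rho)$.

Suppose first that $n\ge4$, so that $l\le n-1$. The $n-1$ constraints defining
$\X$ are independent unless both rows have degree at most $n-2$. Indeed, the
entries of each row are coprime, so a variation of one row preserves $\det h$
only if it is an odd polynomial times the other row. If the second row has
degree $n-1$, the $n$ variations of the first have a one-dimensional kernel. If
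the first row has degree at least $n-1$, the $n-1$ variations of the second have
no kernel. By Euclid's algorithm the exceptional set has dimension at most
$n-2$, so $\X$ is smooth in codimension one.

By the lemma, $\X$ is locally $\C^{l-1}\times Z$ near each point of
$Z\setminus\{1\}$. Thus $Z$ is a complete intersection of dimension
$n-l+1\ge2$, and it too is smooth in codimension one. Such a variety is normal
\cite[Prop.~II.8.23]{hart}. Scaling contracts $Z$ to a point, so it is
connected, and hence irreducible.

It remains to find one point of $Z\cap\X^0$ with $d_l\neq0$. Take $D=z^l+z^n$.
The right side of (\ref{ED}) is positive on the imaginary axis, so there is a
real solution $E$ with all its zeros in the left half-plane. Its leading
coefficient is $1$, so the row sums $(E\pm D)/2$ define a point of $Z$. Since
$|D|<|E|$ on the imaginary axis, no zero of $E+tD$ crosses that axis for
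$0\le t\le1$. All zeros of $E+D$ are therefore in the left half-plane.

By Routh's theorem \cite{gant}, Euclid's algorithm applied to the even and odd
parts of such a real polynomial of degree $n$ has $n$ linear quotients. These
parts form the first row of $2h$, so $h\in\X^0$. It follows that $J_n>0$, and
that $Z\setminus\X^0$ is a proper subvariety of $Z$, hence $\nu_Z$-null.

For $n=2$ we have $d_1=x_1-x_2$ and $d_2=x_1x_2$. Every point with $d_2\ne0$
lies in $\X^0$. The two solutions $x_1=x_2=\pm1$ in (\ref{J}) each have Jacobian
of modulus $2$, so
\begin{equation}
J_2=\tfrac12 .
\label{J2}
\end{equation}

For $n=3$ we have $d_1=x_1-x_2+x_3$, $d_2=x_2(x_1-x_3)$ and $d_3=x_1x_2x_3$.
Eliminating $x_1$ and $x_3$ gives $x_2^2(d_1+x_2)^2-4d_3x_2-d_2^2=0$. When
$d_1,d_2$ are small after rescaling, three roots give $x\approx(\xi,2\xi,\xi)$
with $2\xi^3=d_3$. The fourth gives
\[
x_2\approx-\frac{d_2^2}{4d_3},\qquad x_1\approx-x_3\approx-\frac{2d_3}{d_2}.
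\]
In the range (\ref{window}) we have $K^3\ep^{3/2}\le|d_3|\le\ep/K^3$, while
$d_2/\ep$ has a limiting density. So $x$ is small in measure on all four
branches. The Jacobian of $x\mapsto d$ is $x_2[x_1^2+x_3^2+x_2(x_1+x_3)]$. It
tends to $6d_3$ on the first three branches and to $-2d_3$ on the fourth. Thus
\begin{equation}
J_3=\tfrac3{36}+\tfrac14=\tfrac13 .
\label{J3}
\end{equation}

\medskip\noindent{\bf 7}. {\em Minimization over time.}
The function $R(\tau)$ has period $\pi$ and Lipschitz constant at most $1$. Let
$\Delta$ be the amount of time per period during which $R(\tau)\le2\ep$. If
$R\le\ep$, then $\Delta\ge2\ep$. The ensemble is invariant under time shifts,
because constant rotations $R_z$ can be absorbed in the $O_j$. Therefore
\begin{equation}
f=\pi\,\Big\langle\,\frac{{\bf 1}\{R\le\ep\}\;{\bf 1}\{R(0)\le2\ep\}}{\Delta}\,\Big\rangle .
\label{time}
\end{equation}
The string is a trigonometric polynomial of bounded degree, so $R(0)\le2\ep$
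implies ${\bf a}'+{\bf b}'=O(\ep)$. By steps 1 and 3, $\pm g$ is then near $1$
and $(\theta,d)=O(\ep)$. The integrand in (\ref{time}) is at most $1/2\ep$ and
$\theta$ ranges over an interval of length $O(\ep)$. The sets discarded in steps
5 and 6 therefore remain negligible.

On the remaining set all the $s_j$ are small. Then (\ref{P}) gives
$P=w'T(\pm u)+o(1)$ with $w'$ constant, and similarly for $Q$, so both movers
are close to circles. In the frame fixed by $w'$,
\[
{\bf a}'+{\bf b}'=2R_z(\pm u)\,(g_3\hat{\bf y}-g_2\hat{\bf z})+o(\ep).
\]
Integrating over $u$ gives $R(0)=\|(\theta,d)\|+o(\ep)$, with the norm
(\ref{norm}). At other times,
\[
{\bf X}(\tau,u+\tau)={\bf X}(0,u)+\tfrac12[\,{\bf b}(u+2\tau)-{\bf b}(u)\,].
\]
Since ${\bf b}$ is close to a circle, the last term has size at least
$c|\sin\tau|$ with $c>0$. Thus $R(\tau)\le2\ep$ requires $\tau=O(\ep)$ modulo
$\pi$. For such $\tau$ the last term is $-\tau R_z(\pm u)\hat{\bf x}+o(\ep)$,
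which only shifts $d_0$:
\[
R(\tau)=\|(\theta\mp\tau,d)\|+o(\ep).
\]

In the limit, then, $R\le\ep$ means $d\in\ep B_n$, and $\Delta$ is the length of
the interval $\{\theta:\|(\theta,d)\|\le2\ep\}$. The integral over $\theta$ in
(\ref{time}) cancels $\Delta$. The limiting measures in (\ref{limI}) and
(\ref{limII}) give no weight to the boundary of the convex body $B_n$, so the
$o(\ep)$ terms do not contribute. Counting both $g\approx1$ and $g\approx-1$,
and using (\ref{psi}), we find
\[
f\simeq2\pi\,\Psi(1,0)\;\nu\{d\in\ep B_n\}=\pi^{-n}\,\nu\{d\in\ep B_n\}.
\]
Eqs.~(\ref{limI}) and (\ref{limII}) now give (\ref{I}) and (\ref{II}), and the
theorem is proved.

\medskip
We next evaluate the prefactors in examples {\bf A} and {\bf B}, where $k=2$.
Put $t=2|d_2|/3$, and shift $u$ so that $g_3=d_0+|d_2|\cos2u$. The expression
maximized in (\ref{norm}) becomes
\[
\big(d_0-\tfrac t2\cos2u\big)^2+F(u),\qquad
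F(u)=t^2\sin^22u+\big({\rm Im}\,d_1e^{iu}\big)^2 .
\]
At fixed $c=\cos2u$, the larger of the two values of $F$ is $-t^2c^2$ plus a
concave function of $c$. If the maximum is at $c_*$, it follows that
$F\le\max F-t^2(c-c_*)^2$. The choice $d_0=tc_*/2$ then shows that $B_2$ is
exactly the set $\max F\le1$.

As a check, the nearly circular Turok-strings have $x\approx(\sqrt\alpha,\sqrt\beta)$.
Then $\max F\approx(\sqrt\alpha-\sqrt\beta)^2+4\alpha^2/9$, which is the leading
form of the squared radius found in \cite{comment} and leads back to
(\ref{old}).

At fixed $d_2$, the section of $B_2$ is the intersection of the planar strips
with normals $(\cos u,\sin u)$ and half-widths $H=(1-t^2\sin^22u)^{1/2}$. Their
envelope is the curve
\[
H^{-1}\big(\,[1-t^2(1-c)^2]\cos u,\ [1-t^2(1+c)^2]\sin u\,\big).
\]
By the same concavity, a point of this curve is on the boundary of the section
when it lies in the same quadrant as its normal, that is, when $t(1+|c|)\le1$.
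These arcs meet on the axes and form the whole boundary. The area is
$\frac12\int H(H+H'')\,du$ over the arcs. With $\psi=2u$, it equals
\[
S(t)=2\int\Big[\frac{4(1-t^2)}{H^2}-3H^2\Big]d\psi ,
\qquad 0\le\psi\le\frac\pi2,\quad t(1+\cos\psi)\le1 .
\]
Integrating over $t$ first and putting $y=\tan(\psi/2)$, we obtain
\begin{align*}
\int_0^1S\,dt&=2\int_0^1\Big[\frac1{y^2}-1+2y^2-\frac{(1-y^2)^2}{y^3}\,{\rm artanh}\,y\Big]dy
=\frac{\pi^2}2-\frac83 ,\\
\int_0^1S\,t\,dt&=\int_0^1(1+y^2)\Big[\frac{(1+y^2)^2}{2y^2}
+\frac{(1-y^2)^2\ln(1-y^2)}{2y^4}-\frac{3(2-y^2)}4\Big]dy=\frac89 .
\end{align*}
Hence $\int_{B_2}|d_2|^{-1}=3\pi(\pi^2/2-8/3)$ and ${\rm vol}(B_2)=4\pi$.
Together with (\ref{J2}) and (\ref{J3}), the theorem gives
\[
f\simeq\Big(\frac{3\pi}4-\frac4\pi\Big)\ep^3\quad(n=2),\qquad\quad
f\simeq\frac4{3\pi}\,\ep^4\ln\frac1\ep\quad(n=3),
\]
which are (\ref{A}) and (\ref{B}).

\medskip
To conclude, we have extended the collapse law of \cite{comment,hcl} from the
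Turok-strings to all odd-harmonic families, with both the exponent and the
prefactor. The exponent is $2\sqrt{N+M}-1+O((N+M)^{-1/2})$, so additional
harmonics suppress collapse much less than a count of parameters suggests. For
the $21/21$ strings, for instance, it is $12$ rather than $22$. The reason is
visible in step 5: in a nearly circular string the high coefficients $d_j$ are
small automatically, and only about $\sqrt{N+M}$ of them need to be tuned.

As in \cite{pol,comment}, we have used the flat-space criterion (\ref{hoop}) and
neglected back-reaction and reconnection. The limit is $G\mu\to0$ at fixed $N$
and $M$. The exponent and the logarithm are unchanged if the Haar measure is
multiplied by any density bounded above and away from zero. This does not cover
the flat distribution of angles used in \cite{sk}, and the true distribution of
loops in a network remains unknown.

\end{document}
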